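\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{Theorem}%
  \textbf{\theTheorem. #1}\ }

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\hone}{\mathfrak h^{(1)}}
\newcommand{\U}{\mathbf U}
\newcommand{\Sy}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title{PBW for an inclusion of Lie algebras, from one diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\h$ be a subalgebra of a Lie algebra $\g$ in characteristic zero.
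Calaque, C\u ald\u araru and Tu attached an extension class $\alpha_E$
to every $\h$-module $E$, and proved that the degree filtration of
$\U(\g)/\U(\g)\h$ splits over $\h$ exactly when $\alpha_{\g/\h}=0$.
We give a short proof. When $E$ is a step of the filtration, the
definition of $\alpha_E$ exhibits it as a pull-back of the obstruction
to splitting the next step. Both implications follow from this
observation.
\end{abstract}

\section{Introduction}

\subsection{The question}

Fix a Lie algebra $\g$ and a subalgebra $\h$, and put $\n=\g/\h$. The
$\h$-module $R=\U(\g)/\U(\g)\h$ has a degree filtration
$R^0\subset R^1\subset\cdots$ with $\gr R=\Sy(\n)$. Calaque,
C\u ald\u araru and Tu \cite{CCT}, guided by a geometric theorem of
Arinkin and C\u ald\u araru \cite{AC}, showed that one class
$\alpha\in\Ext^1_\h(\n\otimes\n,\n)$ decides whether this filtration
splits. That class is already visible in $R^2$. Our aim is a direct
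answer to the following question.
\begin{center}
\emph{Why does a splitting in degree two force a splitting in all degrees?}
\end{center}

\subsection{Earlier proofs and a geometric analogue}

The proof in \cite{CCT} passes through an auxiliary Lie algebra $\hone$
and the module $F=\U(\hone)/\U(\hone)\h$. It computes $\gr F$ by a
Koszulity argument and the criterion of \cite{BG}, splits $F$ by
iterating a projection formula, and then descends to $R$.

Grinberg \cite{Gr} found an elementary proof. Calaque
\cite[\S\S4--5]{Ca} condensed it and extended it to Lie algebroids; his
is the shortest earlier proof we know. Assuming $\alpha=0$, he lets
$\hone$ act on the tensor algebra $\T(\n)$ by
$x\bullet t=\bar x\otimes t+x\cdot t$ and checks the relations. He
proves that $u\mapsto u\bullet1$ is an isomorphism $F\to\T(\n)$ by
studying its associated graded map. The splitting of $R$ comes from the
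inverse of this isomorphism, symmetrization, and the projection $F\to R$.

A second line of work regards $\alpha$ as the obstruction to an
invariant connection on a homogeneous space. Bordemann \cite{Bo}
explained this link; see \cite[\S1]{LV} for its history.
Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} use a connection to define
a coalgebra isomorphism $\Sy(\n)\to R$ recursively, and they recover
the criterion from the resulting Kapranov dg-manifold. Laurent-Gengoux
and Voglaire \cite{LV} obtain it from an equivariant exponential map.

Our key lemma has two close precedents. In degree two, a comparison of
extensions of the same kind is how \cite{CCT} and \cite[\S5.1]{Ca} prove
that $\alpha=0$ is necessary. In geometry, a lemma of Ang\'eniol and
Lejeune-Jalabert, quoted in \cite[Lemma~1.2.4]{Ka}, expresses the Atiyah
class of a \emph{graded piece} of a filtered $\mathcal D$-module as a
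difference of two terms built from the adjacent extension classes. We
use a \emph{whole step} of the filtration instead. Only one term then
remains, and it involves the full obstruction to splitting the next
step. Using this identity to prove sufficiency is the point of the
present paper.

\subsection{The result}

We prove \cite[Theorem~1.3]{CCT}. The definitions of $\alpha$ and
$\hone$ are those of \cite{CCT} and are recalled in
Section~\ref{sec:class}.

\begin{Main}
In characteristic zero, the following conditions on $\h\subset\g$ are
equivalent:
\begin{enumerate}
\item[(1)] the degree filtration of $\U(\g)/\U(\g)\h$ splits over $\h$,
and so identifies this $\h$-module with $\Sy(\n)$;
\item[(2)] $\alpha=0$;
\item[(3)] the action of $\h$ on $\n$ extends to the Lie algebra
$\hone\supset\h$.
\end{enumerate}
\end{Main}

Here is the argument in outline. Let $e_k$ be the class of
$0\to R^k\to R^{k+1}\to\Sy^{k+1}(\n)\to0$, and let
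$\mu_k:\n\otimes R^k\to\Sy^{k+1}(\n)$ be induced by the action of $\g$.
Then
\[ \alpha_{R^k}=\mu_k^*\,e_k . \]
If the filtration splits, the right side vanishes, and $k=1$ gives
$\alpha=0$. If $\alpha=0$ and $R^k$ has already been split, then the
left side vanishes and $\mu_k$ has a section, so $e_k=0$.

The proof takes place inside $R$. It does not use the module $F$, an
action on $\T(\n)$, a coproduct or an exponential map. Nor is there a
formula for the splitting whose equivariance must be checked. The only
inputs are the classical PBW basis theorem and the functoriality of
$\Ext^1$.

Sections~\ref{sec:class} and~\ref{sec:pbw} contain the complete proof.
The later sections are not needed for it. Section~\ref{sec:fon} proves
the statements about $F$ that accompany the main theorem in
\cite[\S4]{CCT}, including $\gr F=\T(\n)$ without any hypothesis on
$\alpha$. Section~\ref{sec:twisted} treats modules induced from an
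arbitrary representation. Section~\ref{sec:example} shows that the
hypothesis on the characteristic cannot be dropped.

\medskip\noindent\textbf{Conventions.}
We work over a field $\kk$, of any characteristic unless stated
otherwise. Lie algebras and modules may have infinite dimension. The
class of $x\in\g$ in $\n$ is written $\bar x$. Exact sequences,
sections and direct summands are taken in the category of $\h$-modules.

\section{Modules that extend to the first order neighborhood}
\label{sec:class}

This section recalls, with proofs, what we need from \cite[\S2]{CCT}.

\para{The class $\alpha_E$.}
For an $\h$-module $E$, the action $\h\otimes E\to E$ is $\h$-linear.
Pushing out the exact sequence
\[ 0\to\h\otimes E\to\g\otimes E\to\n\otimes E\to0 \]
along it gives a class $\alpha_E\in\Ext^1_\h(\n\otimes E,E)$. One sets
$\alpha=\alpha_\n$.

\para{The Lie algebra $\hone$.}\label{par:hone}
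This is the free Lie algebra on the vector space $\g$, modulo the
relations $[a,x]=[a,x]_\g$ for $a\in\h$ and $x\in\g$. The evident Lie
morphisms $\h\to\hone\to\g$ compose to the inclusion, so $\h$ is a
subalgebra of $\hone$.

By this presentation, to extend an $\h$-module $E$ to $\hone$ is to
extend its action to a linear map $\g\otimes E\to E$ satisfying
\[ a(xv)=[a,x]_\g\,v+x(av)\qquad(a\in\h,\ x\in\g,\ v\in E). \]
This identity says precisely that $\g\otimes E\to E$ is $\h$-linear. We
call $E$ \emph{extendable} if such a map exists.

\begin{Lemma}\label{lem:ext}
An $\h$-module $E$ is extendable if and only if $\alpha_E=0$. The
extendable modules include the trivial module $\kk$ and are closed under
direct sums, tensor products, symmetric powers, duals and direct
summands.
\end{Lemma}

\begin{proof}
By its universal property, the push-out defining $\alpha_E$ retracts
onto $E$ exactly when $\h\otimes E\to E$ extends $\h$-linearly to
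$\g\otimes E$. Trivial modules, sums, tensor products, symmetric powers
and duals can be formed over $\hone$ and then restricted to $\h$. For a
summand $E'$ of an extendable module $E$, use the composite
$\g\otimes E'\to\g\otimes E\to E\to E'$.
\end{proof}

\section{PBW for the inclusion $\h\subset\g$}
\label{sec:pbw}

In this section we prove a splitting criterion for filtered modules and
apply it to $R$.

\para{The diagram.}
By a \emph{filtered module} we mean an $\hone$-module $M$, for instance
a $\g$-module, which is a union of $\h$-submodules
$0=M^{-1}\subset M^0\subset M^1\subset\cdots$ with
$\g M^k\subset M^{k+1}$. Write $\gr^kM=M^k/M^{k-1}$. The action gives
the first two vertical arrows of a commutative diagram of $\h$-modules
with exact rows, and these induce the third:
\begin{equation}\label{eq:diagram}
\begin{CD}
0 @>>> \h\otimes M^k @>>> \g\otimes M^k @>>> \n\otimes M^k @>>> 0\\
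@. @VVV @VVV @VV{\mu_k}V @.\\
0 @>>> M^k @>>> M^{k+1} @>>> \gr^{k+1}M @>>> 0.
\end{CD}
\end{equation}
Since $\g M^{k-1}\subset M^k$, the map $\mu_k$ factors through a map
\[ \bar\mu_k:\n\otimes\gr^kM\to\gr^{k+1}M . \]
Let $e_k\in\Ext^1_\h(\gr^{k+1}M,M^k)$ be the class of the bottom row.
The filtration \emph{splits} when all the $e_k$ vanish. In that case
sections of the maps $M^k\to\gr^kM$ add up to an isomorphism of filtered
$\h$-modules $\gr M\cong M$.

\begin{Lemma}\label{lem:key}
For every $k\ge0$ we have $\alpha_{M^k}=\mu_k^*\,e_k$.
\end{Lemma}

\begin{proof}
In any morphism of short exact sequences, the push-out of the top row
along the left arrow is equivalent to the pull-back of the bottom row
along the right arrow. In \eqref{eq:diagram} the equivalence is
$(m,\,x\otimes m')\mapsto(m+xm',\,\bar x\otimes m')$. The push-out has
class $\alpha_{M^k}$ by definition, and the pull-back has class
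$\mu_k^*e_k$.
\end{proof}

\begin{Proposition}\label{prop:split}
Let $M$ be a filtered module in which every $\bar\mu_k$ has a section.
Then the filtration splits if and only if every $\gr^kM$ is extendable.
\end{Proposition}

\begin{proof}
If the filtration splits, then $\alpha_{M^k}=\mu_k^*e_k=0$. So $M^k$ is
extendable, and so is its direct summand $\gr^kM$.

Conversely, let the graded pieces be extendable, and assume by induction
that $e_i=0$ for all $i<k$. Then $M^k\cong\bigoplus_{i\le k}\gr^iM$ is
extendable, so $\mu_k^*e_k=\alpha_{M^k}=0$. Moreover $\mu_k$ is the
composite of two split surjections
\[ \n\otimes M^k\to\n\otimes\gr^kM\to\gr^{k+1}M, \]
so it has a section $\sigma$. Hence $e_k=\sigma^*\mu_k^*e_k=0$.
\end{proof}

\para{Induced modules.}\label{par:induced}
For an $\h$-module $V$ let $R_V=\U(\g)\otimes_{\U(\h)}V$, so that
$R=R_\kk$. The degree filtration is given by $R_V^0=1\otimes V$ and
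$R_V^{k+1}=R_V^k+\g R_V^k$. Its steps are $\h$-submodules because the
action map is $\h$-linear, so $R_V$ is a filtered module. Each
$\bar\mu_k$ is onto, and iterating these maps gives $\h$-linear
surjections
\begin{equation}\label{eq:symbol}
\n^{\otimes k}\otimes V\to\gr^kR_V,\qquad
\bar x_1\otimes\cdots\otimes\bar x_k\otimes v\mapsto
[x_1\cdots x_k\otimes v].
\end{equation}
The next lemma is standard. It rests on the classical PBW theorem
\cite[Ch.~V]{Ja}: the nondecreasing monomials in a totally ordered basis
of a Lie algebra form a basis of its enveloping algebra.

\begin{Lemma}\label{lem:grR}
The map \eqref{eq:symbol} induces an isomorphism
$\Sy^k(\n)\otimes V\cong\gr^kR_V$. Under it, $\bar\mu_k$ is
multiplication $\n\otimes\Sy^k(\n)\to\Sy^{k+1}(\n)$ tensored with $V$.
\end{Lemma}

\begin{proof}
The map factors through $\Sy^k(\n)\otimes V$ because $xy-yx\in\g$ for
$x,y\in\g$. Order a basis of $\g$ so that it consists of a basis $B$ of
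a vector space complement of $\h$, followed by a basis of $\h$. The
classical theorem, for $\g$ and for $\h$, gives
$R_V=\bigoplus_u\kk u\otimes_\kk V$, where $u$ runs over the
nondecreasing monomials in $B$. By surjectivity and induction on $k$,
the summands with $u$ of length at most $k$ span $R_V^k$. The induced
map is therefore bijective. The description of $\bar\mu_k$ is read off
from \eqref{eq:symbol}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Conditions (2) and (3) are equivalent by Lemma~\ref{lem:ext}. In
characteristic zero, multiplication $\n\otimes\Sy^k(\n)\to\Sy^{k+1}(\n)$
has the section
\begin{equation}\label{eq:section}
y_0\cdots y_k\longmapsto\frac1{k+1}\sum_{i=0}^k
y_i\otimes y_0\cdots\widehat{y_i}\cdots y_k .
\end{equation}
By Proposition~\ref{prop:split} and Lemma~\ref{lem:grR}, condition (1)
holds if and only if every $\Sy^k(\n)$ is extendable. By
Lemma~\ref{lem:ext} this holds if and only if $\n$ is extendable.
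\end{proof}

\begin{Remark}
The induction can be made explicit. Let $\nabla$ be an extension of the
action on $\n$, acting on $\Sy(\n)$ by derivations. With the sections
\eqref{eq:section}, the resulting splitting $s:\Sy(\n)\to R$ satisfies
\[ s(\bar x^{\,k+1})=x\,s(\bar x^{\,k})-s(\nabla_x\bar x^{\,k}). \]
This is the recursion of \cite[\S2]{LSX}, where a similar formula is
attributed to \cite[p.~78]{Bo}. The isomorphism we obtain is thus the
known one.
\end{Remark}

\section{PBW for the inclusion $\h\subset\hone$}
\label{sec:fon}

We now apply the same criterion to modules induced to $\hone$. The field
is arbitrary in this section.

\para{The module $F_V$.}
Let $F_V=\U(\hone)\otimes_{\U(\h)}V$ and $F=F_\kk$. Filter $F_V$ by
$F_V^0=1\otimes V$ and $F_V^{k+1}=F_V^k+\g F_V^k$. This is the
filtration induced by the degree in $\T(\g)$. As in \ref{par:induced},
the maps $\bar\mu_k$ give $\h$-linear surjections
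$\n^{\otimes k}\otimes V\to\gr^kF_V$.

To prove that they are injective we reverse the role of
\eqref{eq:diagram}, and \emph{define} each step of a filtration as a
push-out. This is the usual stepwise construction of a free object;
compare \cite{Ke}.

\begin{Lemma}\label{lem:grF}
The maps $\n^{\otimes k}\otimes V\to\gr^kF_V$ are isomorphisms.
\end{Lemma}

\begin{proof}
We construct $\h$-modules
$0=N^{-1}\subset N^0=V\subset N^1\subset\cdots$ and $\h$-linear maps
$\rho_k:\g\otimes N^k\to N^{k+1}$, starting from $\rho_{-1}=0$, such that
$\rho_k$ extends both $\rho_{k-1}$ and the action of $\h$ on $N^k$.

Given $N^k$ and $\rho_{k-1}$, put
$K=\h\otimes N^k+\g\otimes N^{k-1}\subset\g\otimes N^k$. The two
summands intersect in $\h\otimes N^{k-1}$, where the action and
$\rho_{k-1}$ agree. These two maps therefore glue to an $\h$-linear map
$K\to N^k$. Define $N^{k+1}$ and $\rho_k$ by pushing out along it:
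\[
\begin{CD}
0 @>>> K @>>> \g\otimes N^k @>>> \n\otimes\gr^kN @>>> 0\\
@. @VVV @VV{\rho_k}V @| @.\\
0 @>>> N^k @>>> N^{k+1} @>>> \n\otimes\gr^kN @>>> 0.
\end{CD}
\]
The left square says that $\rho_k$ has the required properties.

By \ref{par:hone}, the union $N$ of the $N^k$ is a filtered module. By
the right square, all its maps $\bar\mu_k$ are isomorphisms. The
inclusion $V\subset N$ induces an $\hone$-linear map $F_V\to N$, which
preserves the filtrations. The composite
\[ \n^{\otimes k}\otimes V\to\gr^kF_V\to\gr^kN \]
is obtained by iterating the maps $\bar\mu_i$ of $N$, so it is
bijective. Hence the first arrow is injective.
\end{proof}

\begin{Theorem}\label{thm:F}
We have $\gr F=\T(\n)$ as $\h$-modules, and the filtration of $F$ splits
if and only if $\alpha=0$.
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:grF} gives the first claim and shows that every
$\bar\mu_k$ is invertible. By Proposition~\ref{prop:split}, the
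filtration splits if and only if every $\n^{\otimes k}$ is extendable.
By Lemma~\ref{lem:ext} this is equivalent to $\alpha=0$.
\end{proof}

\section{Induction from any representation}
\label{sec:twisted}

The criterion also applies to $R_V$ and $F_V$. For nonzero $V$ of finite
dimension the result below is \cite[Theorem~5.1]{CCT}.

\begin{Theorem}
Let $\kk$ have characteristic zero. For any $\h$-module $V$ the
following are equivalent:
\begin{itemize}
\item[(a)] $\alpha_V=0$ and $\alpha_{\n\otimes V}=0$;
\item[(b)] the filtration of $F_V$ splits, so that
$F_V\cong\T(\n)\otimes V$;
\item[(c)] the filtration of $R_V$ splits, so that
$R_V\cong\Sy(\n)\otimes V$.
\end{itemize}
If $0<\dim V<\infty$, then {\rm(a)} holds if and only if $\alpha_V=0$
and $\alpha=0$.
\end{Theorem}

\begin{proof}
Proposition~\ref{prop:split} applies to $F_V$ by Lemma~\ref{lem:grF},
and to $R_V$ by Lemma~\ref{lem:grR} and \eqref{eq:section}. Thus (b)
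says that every $\n^{\otimes k}\otimes V$ is extendable, and (c) says
the same of its direct summand $\Sy^k(\n)\otimes V$. So (b) implies (c).
Taking $k=0,1$ shows that (c) implies (a).

Assume (a), and choose extensions of $V$ and of $\n\otimes V$. For
$x\in\g$ define operators on $\n^{\otimes k}\otimes V$ as follows:
$x_{(0)}$ is the action of $x$ on the factor $V$, and $x_{(i)}$ is its
action on the product of the $i$-th factor $\n$ with $V$. Each defines
an $\h$-linear map
$\g\otimes\n^{\otimes k}\otimes V\to\n^{\otimes k}\otimes V$, and hence
so does
\[ x_{(0)}+\sum_{i=1}^k\bigl(x_{(i)}-x_{(0)}\bigr). \]
For $x\in\h$ this operator is the given action, by the Leibniz rule.
This proves (b).

Finally, let $V$ be extendable with $0<\dim V<\infty$. If $\n$ is
extendable, so is $\n\otimes V$. If $\n\otimes V$ is extendable, so is
$\n\otimes V\otimes V^*$. The latter has $\n$ as a direct summand,
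because the identity of $V$ has nonzero trace.
\end{proof}

\section{An example in positive characteristic}
\label{sec:example}

The proof of the Main Theorem uses the characteristic only to divide by
$k+1$ in \eqref{eq:section}. In characteristic $p>0$, the same induction
shows that $\alpha=0$ implies $e_0=\dots=e_{p-2}=0$ for $R$. The
following example shows that it can go no further.

Let $\mathfrak m$ have basis $x,y_1,\dots,y_p$, with $[x,y_i]=y_{i+1}$
for $i<p$ and $[x,y_p]=[y_i,y_j]=0$. Let $a$ be the derivation of
$\mathfrak m$ with $a(x)=y_1$ and $a(y_i)=0$. Take $\h=\kk a$ and
$\g=\h\ltimes\mathfrak m$.

\begin{Proposition}
For this pair in characteristic $p$ we have $\alpha=0$ and
$e_{p-1}\ne0$.
\end{Proposition}

\begin{proof}
The $\h$-module $\n\cong\mathfrak m$ extends to $\g$, so $\alpha=0$. We
have $R\cong\U(\mathfrak m)$, with $a$ acting as a derivation. Apply the
identity $\sum_{i=0}^{p-1}X^iY^{p-1-i}=(X-Y)^{p-1}$ of $\kk[X,Y]$ to
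left and right multiplication by $x$. It gives
\[ a\cdot x^p=\sum_{i=0}^{p-1}x^iy_1x^{p-1-i}=(\ad x)^{p-1}y_1=y_p . \]
On the other hand, $a$ kills $\bar x^{\,p}\in\Sy^p(\n)$. If $e_{p-1}$
vanished, $a$ would kill $x^p-r$ for some $r\in R^{p-1}$, and so
$a\cdot r=y_p$.

Grade $\U(\mathfrak m)$ by giving $x$ bidegree $(1,0)$ and $y_i$
bidegree $(i-1,1)$. Then $a$ has bidegree $(-1,1)$, so $r$ must have a
nonzero component of bidegree $(p,0)$. But $x^p$ is the only ordered
monomial of that bidegree, while $R^{p-1}$ is spanned by ordered
monomials of length less than $p$. This is a contradiction.
\end{proof}

\end{document}
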